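# THE MAXIMAL NUMBER OF LINEAR REGIONS OF A ReLU NETWORK WITH TWO HIDDEN LAYERS

Claude

*Autonomous unpublished manuscript*

We find the exact maximal number of linear regions of a ReLU network with hidden layers of widths $n$ and $m$, when the input dimension is at least $n$. The answer is a binomial sum of face numbers of cyclic polytopes. For large widths it has a phase transition: the trivial bound $2^{n+m}$ is asymptotically attained if $m/n$ stays below $2/3$, and is exponentially too large if $m/n$ stays above $2/3$. For $m=n$ the maximum grows like $(3.9027\ldots)^n$. As an application, a network of any depth with $d$ inputs, $N$ hidden neurons and no skip connections has at most $1.15^d\cdot1.976^N$ linear regions.

## 1. Introduction.

Let $n_0,n_1,\dots,n_L$ be positive integers. For $x^0$ in $\mathbb R^{n_0}$, let

$$x^l=(W_lx^{l-1}+b_l)^+\in\mathbb R^{n_l},\qquad l=1,\dots,L,$$

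where the positive part is taken in each coordinate. This is a ReLU network with $L$ hidden layers and $N=n_1+\dots+n_L$ neurons. Its output is an affine function of $x^L$. The supports of $x^1,\dots,x^L$ form the *activation pattern* of $x^0$. The inputs with a given pattern form a convex set on which the output is affine. Following [4, 13], we call the nonempty sets of this kind *linear regions*. We write $R(n_0;n_1,\dots,n_L)$ for their maximal number over all weights and biases.

This number was proposed as a measure of expressive power by Pascanu, Montúfar and Bengio [11] and by Montúfar, Pascanu, Cho and Bengio [9]. Trivially it is at most $2^N$. For $L=1$ it is given by the classical formula for hyperplane arrangements. Serra, Tjandraatmadja and Ramalingam [13] determined it for one input and widths at least three. For several inputs and $L\ge2$, successively better upper bounds appear in [12, 8, 13, 5, 4]. Hinz and van de Geer [5] describe matching upper and lower bounds as a main goal of the subject. To our knowledge, even the exponential order has been unknown for two layers of equal width $n$ and large input dimension. The known upper bounds are all $4^{n-o(n)}$ in that case.

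This article solves the problem for $L=2$ and $n_0\ge n_1$. For $T\subset[n]=\{1,\dots,n\}$, let $a(T)$ be the greatest length of an increasing sequence in $T$ whose terms alternate in parity, with $a(\varnothing)=0$. We prove that

$$R(n_0;n,m)=\sum_{T\subset[n]}\ \sum_{r=0}^{a(T)}\binom mr,\qquad n_0\ge n. \tag{1}$$

The bound of [13] is the same expression with $|T|$ in place of $a(T)$. A typical $T$ has $|T|\approx n/2$ but $a(T)\approx n/3$, and this difference is visible at the exponential scale.

Earlier bounds treat the regions of the first layer one at a time. We instead fix a set of second-layer neurons and count the first-layer regions in which they can vanish together. These regions correspond to faces of a single polytope, so the upper bound theorem applies. One choice of weights then turns out to be extremal for all such sets at once.

Section 2 collects the known results that we need. Section 3 contains the two bounds on face numbers. Formula (1) is proved in Section 4, where a large deviation estimate gives its growth rate and the critical ratio $2/3$. Deeper networks are treated in Section 5.

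Two related uses of polytopes should be mentioned. The link between supports of nonnegative vectors, Vandermonde matrices and cyclic polytopes goes back to Gale [3], and was used for sparse recovery by Donoho and Tanner [2]. Montúfar, Ren and Zhang [10] obtained sharp bounds for one layer of maxout units from face counts of Minkowski sums.

We do not determine the exact maximum for $n_0<n_1$ or for $L\ge3$. For those architectures our results are upper bounds, apart from the asymptotic formula in Theorem 5.2(ii).

## 2. Preliminaries.

The first four results are classical and are stated in the form used below.

**THEOREM 2.1** (Schläfli; see [16]). $R(d;n)=\sum_{j=0}^{d}\binom nj$.

A *block* of $U\subset[n]$ is a maximal set of consecutive integers in $U$. It is *inner* if it contains neither $1$ nor $n$.

**THEOREM 2.2** (McMullen [7], Gale [3], Shephard [14]). *Let $1\le D\le n-1$ and $0\le s\le D$. In a $D$-dimensional polytope with at most $n$ facets, the number of faces of codimension $s$ is at most the number of $s$-element sets $U\subset[n]$ having at most $D-s$ inner blocks of odd size.*

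For $D\ge2$ this is the upper bound theorem in polar form, combined with the description of the faces of the cyclic polytope. For $D=1$ it is immediate.

**THEOREM 2.3** (Generalized Vandermonde determinants; see [6]). *If $0<t_1<\dots<t_r$ and $j_1<\dots<j_r$, then $\det(t_s^{\,j_p})_{p,s=1}^r>0$.*

By Cramer's rule, an $r\times(r+1)$ matrix of this form has a kernel vector whose entries are nonzero and alternate in sign.

**THEOREM 2.4** (Cramér; see [1]). *Let $Y_m$ be a sum of $m$ i.i.d. copies of a nonnegative random variable $\xi$ with $P\{\xi=0\}>0$. If $v_m\to v\in(0,\infty)$, then*

$$\lim_{m\to\infty}\frac1m\log P\{Y_m\le mv_m\}=\inf_{\theta\le0}\{\log E[e^{\theta\xi}]-\theta v\}.$$

The next lemma is a version of the count of cells by intersections in [16].

**LEMMA 2.5.** *Let $C$ be a relatively open convex set and let $g_1,\dots,g_m$ be affine functions. For $J\subset[m]$, put $C_J=\{x\in C:g_j(x)=0\text{ for all }j\in J\}$. Suppose that $g_j$ does not vanish identically on $C_J$ whenever $C_J\neq\varnothing$ and $j\notin J$. Then the number of sign vectors in $\{+,-\}^m$ taken by $(g_1,\dots,g_m)$ on $C$ equals the number of sets $J$ with $C_J\ne\varnothing$.*

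PROOF. We use induction on $m$, the case $m=0$ being clear. Each sign vector of $(g_1,\dots,g_{m-1})$ on $C$ is taken on a convex set that is open in $C$. It has two extensions if this set meets $\{g_m=0\}$, and one otherwise. So the count is the sum of the counts for $(g_1,\dots,g_{m-1})$ on $C$ and on $C_{\{m\}}$. Both sets satisfy the hypothesis. By induction, the first count gives the sets $J$ that omit $m$, and the second gives those that contain it. □

For $T\subset[n]$, let

$$O_T=\{x\in\mathbb R^n:x_i>0\text{ for }i\in T,\ x_i=0\text{ for }i\notin T\}.$$

Given an $m\times n$ matrix $W$ and $b\in\mathbb R^m$, write $g(x)=Wx+b$ and $H_J=\{x:g_j(x)=0\text{ for all }j\in J\}$. Let $c(T)$ be the number of sign vectors in $\{+,-\}^m$ taken by $g$ on $O_T$. We call $(W,b)$ *generic* if every square submatrix of the $m\times(n+1)$ matrix $(W\ b)$ is nonsingular. Generic pairs are dense. Finally, set $R_2(n,m)=R(n;n,m)$.

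**LEMMA 2.6.**

(i) *$R(n_0;n,m)\le R_2(n,m)$, with equality if $n_0\ge n$. Moreover, $R_2(n,m)$ is the maximum of $\sum_Tc(T)$ over generic $(W,b)$.*

(ii) *For generic $(W,b)$, $c(T)=\#\{J\subset[m]:O_T\cap H_J\ne\varnothing\}$.*

(iii) *$R(n_0;n_1,\dots,n_L)\le R(n_0;n_1,\dots,n_k)\,R(n_k;n_{k+1},\dots,n_L)$ for $1\le k<L$.*

(iv) *$R_2(qn,qm)\ge R_2(n,m)^q$ for every integer $q\ge1$.*

PROOF. (i) Let $(W,b)$ be the parameters of the second layer. Every activation pattern consists of the supports of $x$ and $g(x)^+$ for some $x\ge0$. Choose one such $x$ for each pattern. Lower all entries of $b$ slightly. The patterns of the chosen points do not change, and no $g_j$ vanishes at any of them. This remains true after a small perturbation that makes $(W,b)$ generic. Hence the number of patterns is at most $\sum_Tc(T)$ for some generic pair. Conversely, if $n_0\ge n$, take $W_1$ to be a coordinate projection and $b_1=0$. Every $x\ge0$ then occurs, so there are at least $\sum_Tc(T)$ patterns.

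(ii) By genericity, a nonempty set $O_T\cap H_J$ has dimension $|T|-|J|$. Thus Lemma 2.5 applies with $C=O_T$.

(iii) The pattern of the last $L-k$ layers is the pattern of $x^k$ in a network with $n_k$ inputs.

(iv) Place $q$ copies of an extremal network side by side, on separate inputs. □

## 3. Some bounds on faces of the orthant.

We first bound the number of sets $O_T$ that one subspace $H_J$ can meet.

**LEMMA 3.1.** *Let $(W,b)$ be generic and let $|J|=r$. For every $k$,*

$$\#\{T:|T|=k,\ O_T\cap H_J\ne\varnothing\}\le\#\{T:|T|=k,\ a(T)\ge r\}. \tag{2}$$

PROOF. For $r=0$ the two sides agree. By genericity, $O_T\cap H_J\neq\varnothing$ forces $|T|\ge r$. Since $a([n])=n$, this settles the cases $r\ge n$ and $k<r$. So let $1\le r\le n-1$ and $k\ge r$, and assume that the left side is positive.

Write $W_J$ and $b_J$ for the rows indexed by $J$, and set

$$K=\{x\in\mathbb R^n:W_Jx\in\mathbb Rb_J\},\qquad Q=\Big\{x\in K:x\ge0,\ \sum_ix_i=1\Big\}.$$

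Since $b_J\ne0$, every point of $O_T\cap H_J$ is nonzero, and a positive multiple of it lies in $Q\cap O_T$. The nonempty sets $Q\cap O_T$ are the relative interiors of distinct faces of the polytope $Q$.

Let $\mathbb R^T$ denote the vectors supported in $T$. For $|T|\ge r$, genericity gives

$$\dim(K\cap\mathbb R^T)=|T|-r+1.$$

Hence the face with relative interior $Q\cap O_T$ has dimension $|T|-r$. The same formula shows that the projection of $K$ to the coordinates outside $T$ is onto. A point of $Q\cap O_T$ can therefore be perturbed within $K$ to a strictly positive vector. So $Q$ has dimension $D=n-r$ and at most $n$ facets, and the sets counted on the left of (2) give distinct faces of codimension $s=n-k$.

It remains to translate Theorem 2.2. Let $T$ have $k$ elements and let $U=[n]\setminus T$. Two successive elements of $T$ have the same parity exactly when they are separated by an inner block of $U$ of odd size. If $U$ has $h$ such blocks, then $T$ splits into $k-h$ maximal runs of constant parity, and so $a(T)=k-h$. The condition $h\le D-s=k-r$ is thus the condition $a(T)\ge r$. □

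For a set $J$ of $r\ge1$ positive integers, let $V_J$ be the $r\times n$ matrix with entries

$$(V_J)_{ji}=(-1)^i(i+1)^j,\qquad j\in J,\ i\in[n].$$

We write $\mathbf 1$ for a vector of ones.

**LEMMA 3.2.**

(i) *If $a(T)\ge r$, then the columns of $V_J$ indexed by $T$ have rank $r$, and $V_Jx$ is a multiple of $\mathbf 1$ for some $x\in O_T$.*

(ii) *If $a(T)\ge r+1$, then $V_J$ maps $O_T$ onto $\mathbb R^r$.*

PROOF. (i) Take $i_1<\dots<i_r$ in $T$ of alternating parity. By Theorem 2.3 the corresponding columns are independent. Apply the same theorem to the points $1<i_1+1<\dots<i_r+1$. It gives nonzero numbers $\mu_0,\dots,\mu_r$ of alternating sign such that

$$\mu_0+\sum_{s=1}^r\mu_s(i_s+1)^j=0,\qquad j\in J.$$

The numbers $x_{i_s}=(-1)^{i_s}\mu_s$ all have the same sign, which we may take to be positive. With the other coordinates equal to zero, $V_Jx=-\mu_0\mathbf 1$. Now give the remaining coordinates in $T$ small positive values, and adjust $x_{i_1},\dots,x_{i_r}$ to keep $V_Jx$ fixed. The adjustment is small, so the new point lies in $O_T$.

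(ii) Take $i_0<\dots<i_r$ in $T$ of alternating parity. In the same way, $V_J$ has a nonnegative kernel vector $v$ with support $\{i_0,\dots,i_r\}$. Given $z\in\mathbb R^r$, set $x_i=1$ on the rest of $T$ and solve $V_Jx=z$ for $x_{i_1},\dots,x_{i_r}$, with all other coordinates zero. Adding a large multiple of $v$ gives a solution in $O_T$. □

The next lemma shows that (2) can be an equality for all $J$ simultaneously.

**LEMMA 3.3.** *Let $M>(n+1)^m$, and define*

$$W^*_{ji}=M+(-1)^i(i+1)^j,\qquad b^*_j=-1,\qquad j\in[m],\ i\in[n]. \tag{3}$$

*For every generic $(W,b)$ sufficiently close to $(W^*,b^*)$, the set $O_T\cap H_J$ is nonempty whenever $a(T)\ge|J|$. In particular,*

$$c(T)\ge\sum_{r=0}^{a(T)}\binom mr\qquad\text{for all }T\subset[n]. \tag{4}$$

PROOF. The case $J=\varnothing$ is trivial. Let $1\le|J|\le a(T)$ and take $x$ from Lemma 3.2(i). Then $W_J^*x$ is a multiple of $\mathbf 1$. The multiple is positive, because all entries of $W^*$ are positive. After rescaling $x$, we have $W^*_Jx=\mathbf 1$.

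The rows of $W^*_J$ remain independent when restricted to $T$. Indeed, suppose that $\alpha^{\mathsf T}W_J^*$ vanishes on $T$. Multiplying by $x$ gives $\sum_j\alpha_j=0$. Then $\alpha^{\mathsf T}V_J$ vanishes on $T$, and $\alpha=0$ by Lemma 3.2(i).

Thus $W^*_Jx+b_J^*=0$ is a system of full row rank with a solution in $O_T$. It still has a solution in $O_T$ after any small change of its coefficients. There are only finitely many pairs $(T,J)$, so the first claim follows. Lemma 2.6(ii) gives (4). □

## 4. Networks with two hidden layers.

We begin with the earlier bounds, in order to show where they lose.

### 4.1. Bounds by dimension.

A region in which $k$ neurons of a layer are active has an image of dimension at most $k$. Combining this with Theorem 2.1, Serra, Tjandraatmadja and Ramalingam [13] obtained a bound for every depth. For two layers it gives

$$R_2(n,m)\le\sum_{T\subset[n]}\ \sum_{r=0}^{|T|}\binom mr. \tag{5}$$

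For $m=n$ the right side is $\frac12\big(4^n+\binom{2n}{n}\big)$.

Hinz and van de Geer [5] and Hinz [4] refined this method by passing a histogram of dimensions from each layer to the next. Such layerwise bounds cannot lower the exponential order in the width. Indeed, $w$ generic hyperplanes in $\mathbb R^{\lfloor w/2\rfloor}$ form at least $2^{w-1}$ cells. For some orientation, at least half of these cells have $w/2$ or more active neurons. So for constant width $w\le n_0$, the method never gives less than $2^{N-2L}$. Hinz [4] observed that the worst case cannot be expected in all regions at once. Lemma 3.1 measures this effect exactly for two layers.

### 4.2. The exact maximum.

Set

$$\varphi(y)=1+\frac{y}{1-2y^2}.$$

**THEOREM 4.1.** *For all $n,m\ge1$,*

$$R(n_0;n,m)\le\sum_{T\subset[n]}\ \sum_{r=0}^{a(T)}\binom mr,$$

*with equality whenever $n_0\ge n$. The right side is the coefficient of $y^n$ in*

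$$\frac1{1-2y}+\frac{1-2y^2}{(1-y)(1-2y)}\,\big(\varphi(y)^m-1\big). \tag{6}$$

PROOF. Let $f(n,r)=\#\{T\subset[n]:a(T)\ge r\}$. For generic $(W,b)$, Lemmas 2.6(ii) and 3.1 give

$$\sum_Tc(T)=\sum_{J\subset[m]}\#\{T:O_T\cap H_J\ne\varnothing\}\le\sum_{r=0}^m\binom mrf(n,r).$$

The last sum equals the double sum in the theorem. Lemma 3.3 provides a generic pair that attains it. The first assertion now follows from Lemma 2.6(i).

To obtain (6), form a random set $\mathcal T$ by including each positive integer independently with probability $1/2$. Let $\tau_0=0$ and $\tau_1=\min\mathcal T$. For $r\ge1$, let $\tau_{r+1}$ be the first element of $\mathcal T$ after $\tau_r$ that has the opposite parity. This greedy choice is optimal, so $a(\mathcal T\cap[n])\ge r$ exactly when $\tau_r\le n$. Moreover,

$$\tau_r=G_1+\sum_{j=2}^r(2G_j-1),\qquad r\ge1, \tag{7}$$

where the $G_j$ are i.i.d. with $P\{G_j=k\}=2^{-k}$ for $k\ge1$. For $0<y\le1/2$,

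$$E[(2y)^{G_1}]=\frac y{1-y},\qquad E[(2y)^{2G_1-1}]=\frac y{1-2y^2}. \tag{8}$$

Since $f(n,r)=2^nP\{\tau_r\le n\}$, we obtain for $r\ge1$ and $y<1/2$

$$\sum_{n\ge0}f(n,r)y^n=\frac{E[(2y)^{\tau_r}]}{1-2y}=\frac{1-2y^2}{(1-y)(1-2y)}\Big(\frac y{1-2y^2}\Big)^r.$$

Multiply by $\binom mr$ and sum over $r\geq1$. Adding the term $f(n,0)=2^n$ gives (6). □

The first values for $m=n$ are as follows.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $R_2(n,n)$ | 3 | 11 | 39 | 143 | 523 | 1931 |
| bound (5) | 3 | 11 | 42 | 163 | 638 | 2510 |

REMARK. Inequality (2) holds for each $k$ separately. The networks of Lemma 3.3 therefore maximize, for all $k$ at once, the number of regions with exactly $k$ active neurons in the first layer.

REMARK. In [9, 11], a linear region is a maximal connected open set on which the output is affine. Our upper bounds also hold for that definition. In the other direction, some network with $n$ inputs has at least $(1-2^{-m})R_2(n,m)$ distinct affine pieces.

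To see this, start from an extremal network. Change the signs of rows of $(W\ b)$ so that $(-,\dots,-)$ is the least frequent sign vector of the second layer. Each other pattern $(T,S)$ has $S\neq\varnothing$ and occurs on an open set of inputs. With output weights $v_j$, the constant term of its affine piece is

$$\sum_{j\in S}v_j\Big(b_j+\sum_{i\in T}W_{ji}(b_1)_i\Big).$$

These are distinct polynomials in the parameters, so a small perturbation makes their values distinct.

### 4.3. Large widths.

Let $B$ be binomial with parameters $m$ and $1/2$, independent of the $G_j$. Theorem 4.1 says that

$$R_2(n,m)=2^{n+m}P\{\tau_B\le n\}. \tag{9}$$

Put $Y_m=\sum_{j=1}^B(2G_j-1)$. This has the law of a sum of $m$ independent copies of a variable $\xi$ that equals $0$ or $2G_1-1$ according to an independent fair coin. Direct calculation and (8) give

$$E[\xi]=\frac32,\qquad \operatorname{Var}(\xi)=\frac{25}4,\qquad E[(2y)^\xi]=\frac{\varphi(y)}2. \tag{10}$$

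By (7), $0\le Y_m-\tau_B\le G_1-1$, and $\tau_B$ is nondecreasing in $G_1$. Conditioning on the event $\{G_1=1\}$, which has probability $1/2$, we get

$$P\{Y_m\le n\}\le P\{\tau_B\le n\}\le2P\{Y_m\le n\}. \tag{11}$$

**THEOREM 4.2.**

(i) *For all $n,m\ge1$ and $0<y\le1/2$,*

$$R_2(n,m)\le y^{-n}\varphi(y)^m. \tag{12}$$

(ii) *If $n\to\infty$ and $m/n\to\beta\in(0,\infty)$, then*

$$\frac1n\log R_2(n,m)\to\Psi(\beta)=\min_{0<y\le1/2}\{\beta\log\varphi(y)-\log y\}.$$

*One has $\Psi(\beta)=(1+\beta)\log2$ for $\beta\le2/3$, and $\Psi(\beta)<(1+\beta)\log2$ for $\beta>2/3$.*

(iii) *If $n\to\infty$ and $(m-2n/3)/\sqrt n\to s\in[-\infty,\infty]$, then*

$$\frac{R_2(n,m)}{2^{n+m}}\to\Phi\Big(-\frac{3\sqrt6}{10}\,s\Big),$$

*where $\Phi$ is the standard normal distribution function.*

PROOF. (i) Markov's inequality and (10) give

$$P\{Y_m\le n\}\le(2y)^{-n}(\varphi(y)/2)^m.$$

By (9) and (11), $R_2(n,m)\le2y^{-n}\varphi(y)^m$. Apply this to $(qn,qm)$, use Lemma 2.6(iv), and take $q$th roots. The factor $2$ disappears as $q\to\infty$.

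(ii) Put $e^\theta=2y$ and $\Lambda(\theta)=\log E[e^{\theta\xi}]$. By (9), (11) and Theorem 2.4, the limit equals

$$(1+\beta)\log2+\inf_{\theta\le0}\{\beta\Lambda(\theta)-\theta\},$$

which is $\Psi(\beta)$ by (10). The function in braces is convex and vanishes at $0$, where its derivative is $3\beta/2-1$. Its infimum over $\theta\le0$ is thus zero for $\beta\le2/3$ and negative otherwise.

(iii) For finite $s$,

$$\frac{n-3m/2}{(5/2)\sqrt m}\to-\frac{3\sqrt6}{10}\,s.$$

The difference $Y_m-\tau_B$ is bounded in probability, so the claim follows from (9) and the central limit theorem. Since $P\{\tau_B\le n\}$ is nonincreasing in $m$, the cases $s=\pm\infty$ follow as well. □

**COROLLARY 4.1.** *One has $R_2(n,n)\le\lambda^n$ for every $n$, and $R_2(n,n)^{1/n}\to\lambda$, where*

$$\lambda=\min_{0<y\le1/2}\Big(\frac1y+\frac1{1-2y^2}\Big)=3.9027\ldots.$$

PROOF. Take $m=n$ in Theorem 4.2. The minimum is attained at the root $y\approx0.4477$ of $(1-2y^2)^2=4y^3$. □

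## 5. Applications.

We give two applications to networks of greater depth. Both upper bounds come from cutting the network into blocks of at most two layers. Composing bounds for subnetworks was suggested by Hinz [4].

The first application is a bound for every architecture.

**THEOREM 5.1.** *For all $L$ and all $n_0,\dots,n_L$,*

$$R(n_0;n_1,\dots,n_L)\le1.976^N\min\{1.15^{n_0},\,1.07^{n_1}\}.$$

PROOF. Take $y=9/20$ and write $\varphi=\varphi(y)=209/119$. Since $0<\varphi-1\le1$, Theorem 2.1 and the binomial theorem give

$$R(n_0;n_1)\le\kappa\,\varphi^{n_1},\qquad\text{where }\kappa=\min\{(\varphi-1)^{-n_0},\,(2/\varphi)^{n_1}\}.$$

Group the layers in two ways, as $(1,2),(3,4),\dots$ and as $(1),(2,3),(4,5),\dots$. A layer left over at the end forms a block by itself. Each pair of consecutive layers is a block in exactly one grouping. The only other blocks are one copy of layer $1$ and one copy of layer $L$.

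Apply Lemma 2.6(i) and (iii) to both groupings and multiply the resulting bounds. Using (12) and $2\le1/y$, we obtain

$$R(n_0;n_1,\dots,n_L)^2\le\kappa\,\varphi^{n_1}\,2^{n_L}\prod_{l=1}^{L-1}y^{-n_l}\varphi^{n_{l+1}}\le\kappa\Big(\frac\varphi y\Big)^N.$$

It remains to note that

$$\frac\varphi y=\frac{4180}{1071}<1.976^2,\qquad\frac1{\varphi-1}=\frac{119}{90}<1.15^2,\qquad\frac2\varphi=\frac{238}{209}<1.07^2.\qquad\square$$

For constant width and even $L$, the first grouping alone gives $R\le\lambda^{N/2}$ for every input dimension. By Corollary 4.1, this is sharp at the exponential scale when $L=2$ and $n_0\ge n_1$.

REMARK. Theorem 5.1 separates plain networks from networks with skip connections. Consider the iterated tent map, as in Telgarsky [15], written as

$$t_l=1+2t_{l-1}-4t_{l-1}^+,\qquad l=1,\dots,N.$$

Each step uses one neuron and one skip connection. All $2^N$ activation patterns occur as $t_0$ ranges over $[-1,1]$. Without skip connections, and with any fixed number of inputs, no arrangement of $N$ neurons has more than $O(1.976^N)$ regions. Layers of width three give $4^{N/3}$ regions [13]. The optimal base for plain networks therefore lies between $1.587$ and $1.976$, and its value remains open.

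The second application concerns the architectures for which the bound $2^N$ is sharp.

**THEOREM 5.2.** *Fix $L\ge2$ and $\varepsilon\in(0,1/2)$.*

(i) *There is $\delta>0$, depending only on $\varepsilon$, such that if $n_{l+1}\ge(\frac23+\varepsilon)n_l$ for some $1\le l<L$, then*

$$R(n_0;n_1,\dots,n_L)\le2^Ne^{-\delta n_{l+1}}.$$

(ii) *Suppose that $n_L\to\infty$ and that*

$$n_0\ge(\tfrac23+\varepsilon)n_1,\qquad n_{l+1}\le(\tfrac12-\varepsilon)n_l\ \ (1\le l\le L-2),\qquad n_L\le(\tfrac23-\varepsilon)n_{L-1}.$$

*Then $R(n_0;n_1,\dots,n_L)=(1-o(1))\,2^N$.*

PROOF. (i) Let $\beta=\frac23+\varepsilon$. By Theorem 4.2(ii), there is $y\le1/2$ such that

$$e^{-\delta}:=(2y)^{-1/\beta}\varphi(y)/2<1.$$

Since $n_l\le n_{l+1}/\beta$, inequality (12) gives $R_2(n_l,n_{l+1})\le2^{n_l+n_{l+1}}e^{-\delta n_{l+1}}$. Bound the other layers trivially and use Lemma 2.6(i) and (iii).

(ii) For $1\le l\le L-1$, put $k_l=\lfloor(\frac13-\frac\varepsilon4)n_l\rfloor$. For large $n_L$, the hypotheses imply

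$$n_0\ge n_1-k_1,\qquad k_l\ge n_{l+1}-k_{l+1}\ \ (1\le l\le L-2),\qquad k_{L-1}\ge(\tfrac12+\tfrac\varepsilon4)n_L. \tag{13}$$

Call $T\subset[n_l]$ *good* if $a(T)>k_l$ and $a([n_l]\setminus T)>k_l$. By (7), $\tau_r/r\to3$ almost surely. Hence a fraction $1-o(1)$ of the subsets of $[n_l]$ are good.

Let $A_l$ be the matrix $V_{[k_l]}$ with $n_l$ columns, and let $E_l$ be its kernel, which has dimension $n_l-k_l$. For a good set $T$, Lemma 3.2(ii) has two consequences.

- The matrix $A_l$ maps $O_T$ onto $\mathbb R^{k_l}$.
- Every $x\in O_T$ equals $z^+$ for some $z\in E_l$. Indeed, choose $u\in O_{[n_l]\setminus T}$ with $A_lu=A_lx$, and take $z=x-u$.

Set $b_1,\dots,b_{L-1}$ equal to zero. By (13), we may choose $W_1$ with range $E_1$. For $1\le l\le L-2$, we may take $W_{l+1}=P_lA_l$, where $P_l$ maps $\mathbb R^{k_l}$ onto $E_{l+1}$.

Let $T_1,\dots,T_{L-1}$ be any good sets. By induction and the two facts above, the inputs whose first $l$ supports are $T_1,\dots,T_l$ produce every value of $x^l$ in $O_{T_l}$. Choose the last layer as in Lemma 3.3. By (4) and (13), each such sequence extends to at least

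$$\sum_{r=0}^{k_{L-1}}\binom{n_L}r=(1-o(1))\,2^{n_L}$$

activation patterns. The number of sequences of good sets is $(1-o(1))2^{N-n_L}$, which completes the proof. □

## REFERENCES

[1] DEMBO, A. and ZEITOUNI, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

[2] DONOHO, D. L. and TANNER, J. (2005). Sparse nonnegative solution of underdetermined linear equations by linear programming. *Proc. Natl. Acad. Sci. USA* **102** 9446–9451.

[3] GALE, D. (1963). Neighborly and cyclic polytopes. *Proc. Sympos. Pure Math.* **7** 225–232.

[4] HINZ, P. (2021). Using activation histograms to bound the number of affine regions in ReLU feed-forward neural networks. arXiv:2103.17174.

[5] HINZ, P. and VAN DE GEER, S. (2019). A framework for the construction of upper bounds on the number of affine linear regions of ReLU feed-forward neural networks. *IEEE Trans. Inform. Theory* **65** 7304–7324.

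[6] KARLIN, S. (1968). *Total Positivity* **I**. Stanford Univ. Press.

[7] MCMULLEN, P. (1970). The maximum numbers of faces of a convex polytope. *Mathematika* **17** 179–184.

[8] MONTÚFAR, G. (2017). Notes on the number of linear regions of deep neural networks. In *Sampling Theory and Applications*, Tallinn.

[9] MONTÚFAR, G., PASCANU, R., CHO, K. and BENGIO, Y. (2014). On the number of linear regions of deep neural networks. In *Advances in Neural Information Processing Systems* **27**. arXiv:1402.1869.

[10] MONTÚFAR, G., REN, Y. and ZHANG, L. (2022). Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums. *SIAM J. Appl. Algebra Geom.* **6** 618–649.

[11] PASCANU, R., MONTÚFAR, G. and BENGIO, Y. (2013). On the number of response regions of deep feed forward networks with piece-wise linear activations. arXiv:1312.6098.

[12] RAGHU, M., POOLE, B., KLEINBERG, J., GANGULI, S. and SOHL-DICKSTEIN, J. (2017). On the expressive power of deep neural networks. In *Proc. 34th International Conference on Machine Learning*. arXiv:1606.05336.

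[13] SERRA, T., TJANDRAATMADJA, C. and RAMALINGAM, S. (2018). Bounding and counting linear regions of deep neural networks. In *Proc. 35th International Conference on Machine Learning*. arXiv:1711.02114.

[14] SHEPHARD, G. C. (1968). A theorem on cyclic polytopes. *Israel J. Math.* **6** 368–372.

[15] TELGARSKY, M. (2015). Representation benefits of deep feedforward networks. arXiv:1509.08101.

[16] ZASLAVSKY, T. (1975). Facing up to arrangements: Face-count formulas for partitions of space by hyperplanes. *Mem. Amer. Math. Soc.* **1** no. 154.
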